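# An exact dilogarithm formula for Chern–Simons invariants of all connected complex reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed and Neitzke gave dilogarithm formulas for the Chern–Simons invariants and Chern–Simons lines of generic, boundary-unipotent flat $SL_2(\mathbb C)$-bundles. We prove such formulas for every simply connected complex semisimple group, including $E_8$. They hold at every level, with no loss of torsion. They allow arbitrary boundary holonomy in a Borel subgroup, and they require neither genericity of the bundle nor an ordering of the triangulation. The formula for 3-manifolds extends to every connected complex reductive group.

## 1. Introduction

The Chern–Simons invariant $\mathrm{cs}$ of a flat bundle on an oriented 3-manifold lies in $\mathbb C/4\pi^2\mathbb Z$. We call a formula *exact* if it computes $\mathrm{cs}$ in this group.

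### Previous results

* **Rank one.** Simplicial formulas are due to Neumann [N], Goette–Zickert [GZ] and Zickert [Z]. Non-unipotent boundary tori are treated by Marché [Ma], Yoon [Y] and McPhail-Snyder [MS].
* **The theorems of Freed and Neitzke.** For $SL_2$, they describe the Chern–Simons line of a triangulated surface [FN, §7] and give an exact formula on unordered triangulations of 3-manifolds [FN, §8]. The bundle must be boundary-unipotent and generic for the triangulation. The formula involves four variants of the dilogarithm, cube roots of unity, and a computed table of 24th roots of unity.
* **$SL_n$.** Garoufalidis–Thurston–Zickert [GTZ] give an exact formula for generically decorated boundary-unipotent bundles on ordered triangulations.
* **Other groups.** Goncharov–Kislinskyi [GK] construct a cocycle for the second motivic Chern class of any split simple simply connected group, with values in the Bloch complex. A class in the Bloch group of $\mathbb C$ determines $\mathrm{cs}$ only modulo $\pi^2\mathbb Q$. Line bundles on cluster varieties with dilogarithmic transition functions are constructed in [FG].

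One can also apply [GTZ] to a linear representation, but this multiplies $\mathrm{cs}$ by the Dynkin index. For $\mathrm{Spin}_n$ ($n\ge7$), $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, all Dynkin indices are divisible by $2,2,6,6,12,60$ respectively [LS]. I know of no earlier exact dilogarithm formula for these groups at the basic level.

### What is new

In [FN, §9, items 1–3], Freed and Neitzke propose extending their results to $GL_2$ and $PSL_2$, to higher rank, and to non-unipotent boundary holonomy. We obtain the following.

* **Theorem A** is an exact formula $\mathrm{cs}=\sum\pm d_iR(u,v)$ for every simply connected semisimple group, every triangulation, and every flat bundle with Borel boundary holonomy. It uses one dilogarithm function and has no correction terms.
* **Theorem B** describes the Chern–Simons line for the same groups and every flat bundle on a compact oriented surface.
* **Theorem C** extends the exact formula to every connected reductive group and every level.

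The price is a choice of auxiliary flags, so that for $SL_2$ our sum has more terms than that of [FN]. We do not construct higher rank spectral networks.

The idea is to cut the manifold into joins of an edge with a dual edge, and to place a gallery of flags along each edge and each dual edge. Every small join then reduces to a rank one computation. Galleries of different types never have to be compared.

Several ingredients are borrowed. Pairs of galleries occur in the cluster theory of [FZ, GS, SW]. Taking logarithms of minors follows [Z, GTZ]. Finding the contribution of a simplex from its differential follows [Ma, FN]. The solid torus computation in §8 is in the spirit of [KK].

## 2. Statements

### 2.1 Notation

Until §8, $G$ is a simply connected complex semisimple group of rank $r$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and put $\mathfrak h=\operatorname{Lie}T$. Let $\alpha_i,\alpha_i^\vee,\varpi_i$ be the simple roots, simple coroots and fundamental weights. Using the root homomorphisms $\varphi_i:SL_2\to G$, put
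$$x_i(c)=\varphi_i\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad y_i(c)=\varphi_i\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
For $g$ in the big cell $U^-TU$, let $[g]\in T$ be its middle factor. The functions $D_k(g)=\varpi_k([g])$ are the principal generalized minors.

The *level* is an invariant symmetric bilinear form $\langle\ ,\ \rangle$ on $\mathfrak g$ with
$$d_i:=\tfrac12\langle\alpha_i^\vee,\alpha_i^\vee\rangle\in\mathbb Z .$$
Then $\langle\alpha_i^\vee,h\rangle=d_i\alpha_i(h)$ for $h\in\mathfrak h$. For the trace form on $SL_n$, all $d_i=1$. The closed bi-invariant form
$$\eta=-\tfrac1{12}\langle g^{-1}dg,[g^{-1}dg,g^{-1}dg]\rangle$$
has periods in $4\pi^2\mathbb Z$. It vanishes on $B$ and on $B^-$.

Let $\widehat C=\{(u,v)\in\mathbb C^2:e^u+e^v=1\}$. This is the universal abelian cover of $\mathbb C\setminus\{0,1\}$, so it is connected. For $e^v\notin[1,\infty)$, write $u=\operatorname{Log}(1-e^v)+2\pi\mathrm iq$ and put
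$$R(u,v)=-\operatorname{Li}_2(e^v)-\tfrac12uv+2\pi\mathrm i\,qv. \tag{1}$$
The jump across the cut is $2\pi\mathrm i(v-\operatorname{Log}e^v)\in4\pi^2\mathbb Z$. So (1) defines a holomorphic map $R:\widehat C\to\mathbb C/4\pi^2\mathbb Z$, the extended Rogers dilogarithm. It satisfies $dR=\frac12(u\,dv-v\,du)$.

### 2.2 The invariants

Let $\widetilde B=\mathfrak h\ltimes U$ be the universal cover of $B$. It is contractible. Let $P$ be a flat $G$-bundle, and let $Z$ be an oriented surface or curve in its base. A *framing* over $Z$ is a flat $\widetilde B$-bundle $Q\to Z$ with a flat isomorphism $Q\times_{\widetilde B}G\cong P|_Z$.

Concretely, a framing is a flat reduction to $B$ together with a logarithm $H_1(Z)\to\mathfrak h$ of its $T$-holonomy. Since $H_1(Z)$ is free, a framing exists whenever the holonomy of each component of $Z$ lies in a Borel subgroup. For a curve this is automatic.

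Let $M$ be a compact oriented 3-manifold with $\partial M=Z\cup Y$, the two surfaces meeting along their common boundary. Let $P$ be flat and framed over $Z$. A *framed section* is a piecewise smooth section of $P$ with a lift to $Q$ over $Z$. Framed sections exist because $G$ is 2-connected.

By left invariance, $\eta$ defines a form on $P$. If $A$ is the connection form of a section $s$, then $s^*\eta=\frac12\langle A,dA+\frac13[A,A]\rangle$.

Let $\mathcal L(Y,P)$ be the $\mathbb C/4\pi^2\mathbb Z$-torsor generated by symbols $[s]$, where $s$ is a section over $Y$ framed over $\partial Y$. The relations are
$$[s_0]=[s_1]+\int_{[0,1]\times Y}s^*\eta \tag{2}$$
for framed homotopies $s$ from $s_0$ to $s_1$. Define
$$\mathrm{cs}(M,P)=\int_Ms^*\eta+[s|_Y]\ \in\ \mathcal L(Y,P).$$
If $Y=\emptyset$, this is an element of $\mathbb C/4\pi^2\mathbb Z$.

These are the usual definitions [F], and they are consistent for the usual reasons. Sections of $Q$ form a contractible space and $\eta$ vanishes on $Q$, so homotopies over $Z$ contribute nothing to Stokes' formula. Two sections that agree on the whole boundary have integrals differing by a period of $\eta$.

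The Chern–Simons line is associated with $\mathcal L$ by the character $\exp(\,\cdot\,/2\pi\mathrm i)$. For $SL_2$ with the trace form and framings of logarithm zero, we recover the invariants of [FN].

### 2.3 Labelled edges

A *frame* at a point is an element of the fibre of $P$. If an oriented edge $a\to b$ has frames $p_a,p_b$ at its ends, put $g_{ab}=p_a^{-1}p_b$, computed in a flat trivialization along the edge.

Vertices will be black or white. A *labelled edge* is one of the following.

| Edge | Condition on $g=g_{ab}$ |
|---|---|
| black (both ends black), type $i\in\{1,\dots,r\}$ | $g\in Us_iU$ |
| black, type $0$ | $g\in e^tU$, with $t\in\mathfrak h$ chosen |
| white (both ends white), type $i\in\{1,\dots,r\}$ | $g\in U^-s_iU^-$ |
| white, type $0$ | $g\in U^-e^t$, with $t\in\mathfrak h$ chosen |
| mixed (from white to black) | $g\in U^-e^hU$, with $h\in\mathfrak h$ chosen |

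Consider a triangle with one black or white edge $e$ and two mixed edges. Let $h$ and $h'$ be the logarithms on the mixed edges at the tail and the head of $e$. We always require
$$\begin{cases}h'-h\in\mathbb C\alpha_i^\vee&\text{if $e$ has type }i\ge1,\\ h'-h=t&\text{if $e$ is black of type }0,\\ h'-h=-t&\text{if $e$ is white of type }0.\end{cases}\tag{3}$$

A *join* is a tetrahedron $(w_0,w_1,b_0,b_1)$ with a white edge $w_0\to w_1$, a black edge $b_0\to b_1$, and four mixed edges satisfying (3). Write $h_{pq}$ for the logarithm on $w_p\to b_q$.

A join is *matched of type $i$* if its white and black edges both have type $i\ge1$. In that case define $u,v\in\mathbb C$ by
$$u\,\alpha_i^\vee=h_{01}+h_{10}-h_{00}-h_{11},\qquad v=-\tfrac12\alpha_i(h_{00}+h_{11}). \tag{4}$$
Thus $e^u$ is a cross-ratio of four minors $D_i$. Lemma 1 shows that $e^u+e^v=1$.

### 2.4 Decorations

A *polyhedral decomposition* of $M$ presents it as finitely many convex polyhedra with some pairs of faces identified. Each polyhedron has a set of pairwise disjoint *peripheral* faces, which are not glued. An edge is *short* if it lies in a peripheral face and *long* otherwise, and the gluings preserve this distinction. The peripheral faces make up $Z$, and the other unglued faces make up $Y$.

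The main example is a semi-ideal triangulation in the sense of [FN]. Its polyhedra are tetrahedra truncated at their ideal vertices.

Colour the vertices black. Put a white vertex at the centre of each polyhedron and of each face in $Y$. Every non-peripheral face $F$ then has a dual edge $F^*$ with white ends. It joins the centres of the two adjacent polyhedra, or, if $F\subset Y$, the centre of the adjacent polyhedron to the centre of $F$.

The one or two pyramids over $F$ form the topological join $F^**\partial F$. Here $F^*$ and $\partial F$ are regarded as an interval and a polygon, before any identifications.

A *decoration* $\mathcal D$ consists of subdivisions of the long edges and dual edges, arbitrary orientations of the resulting edges and of the short edges, frames at all vertices, and logarithms, subject to three conditions.

1. Frames on $Z$ are chosen in $Q$. Each short edge is black of type $0$, with $t$ the $\mathfrak h$-component of $g_{ab}\in\widetilde B$.
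2. Each long edge is a chain of labelled black edges in which all the types $1,\dots,r$ occur. Each dual edge is a chain of labelled white edges.
3. In each $F^**\partial F$, every segment from a white vertex to a black vertex is a labelled mixed edge, and (3) holds. A segment shared by several of these pieces carries a single logarithm.

Each white edge of $F^*$ and each black edge of $\partial F$ span a join. Its sign $\varepsilon$ is $+1$ if $(w_0,w_1,b_0,b_1)$ is positively oriented, and $-1$ otherwise. Put
$$S(\mathcal D)=\sum_{i=1}^r\ \sum_{\text{matched joins of type }i}\varepsilon\,d_i\,R(u,v)\ \in\ \mathbb C/4\pi^2\mathbb Z .$$

**Theorem A.** *Let $P$ be any flat $G$-bundle on $M$, framed over all of $\partial M$, which may be empty. Every polyhedral decomposition of $M$ admits a decoration, and every decoration satisfies*
$$\mathrm{cs}(M,P)=S(\mathcal D).$$

Now let $Y$ be a compact oriented surface with a flat bundle $P$ framed over $\partial Y$. Present $Y$ as polygons glued along their *long* sides, with the remaining *short* sides forming $\partial Y$. Assume each polygon has a long side. Semi-ideal triangulations are again the main example.

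A *chart* $\mathcal C$ consists of black data on the sides as in conditions 1 and 2, a white frame at the centre of each polygon, and labelled mixed edges from each centre to the black vertices of its polygon, satisfying (3). A chart cuts $Y$ into triangles $(w,b,b')$, each with an orientation sign $\varepsilon$.

For $\mathfrak h$-valued functions write
$$\{h,h'\}=\tfrac14\big(\langle h,dh'\rangle-\langle h',dh\rangle\big).$$

**Theorem B.** *Every such presentation of $Y$ admits a chart. One can assign to every chart an element $\tau_{\mathcal C}\in\mathcal L(Y,P)$, naturally under isomorphisms, so that the following hold.*

1. *If $Y$ is the non-peripheral boundary of a polyhedral decomposition of $M$, then every chart $\mathcal C$ on $Y$ extends to a decoration $\mathcal D$ of $M$. Every extension satisfies*
$$\mathrm{cs}(M,P)=\tau_{\mathcal C}+S(\mathcal D).$$
2. *If a decoration $\mathcal D$ of $[0,1]\times Y$, with $Z=[0,1]\times\partial Y$, restricts to charts $\mathcal C_0,\mathcal C_1$ at the two ends, then*
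$$\tau_{\mathcal C_0}=\tau_{\mathcal C_1}+S(\mathcal D).$$
3. *Let $Y$ be closed. In a smooth family of flat bundles and charts of fixed combinatorial type, the Chern–Simons connection is*
$$\nabla\tau_{\mathcal C}=\sum_{(w,b,b')}\varepsilon\,\{h_{wb},h_{wb'}\}.$$

Parts 1 and 2 give the transition functions between charts. For two charts on the same triangulation, decompose $[0,1]\times Y$ into prisms. For a flip or a 1–3 move, attach one tetrahedron on top of the prisms.

Theorem C is stated in §8.

## 3. Spaces of labelled simplices

A *labelled simplex* is an ordered simplex whose edges are labelled, with $g_{ab}g_{bc}=g_{ac}$, and whose triangles with mixed edges satisfy (3). We use only the following kinds:

* the edges of §2.3;
* triangles $(w,b,b')$ and $(w,w',b)$;
* *peripheral triangles* $(b_0,b_1,b_2)$, whose edges have type $0$ and satisfy $t_{02}=t_{01}+t_{12}$;
* joins;
* *cones* $(w,b_0,b_1,b_2)$ over peripheral triangles.

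For fixed colours and types, the possible labels form a space. Deleting vertices gives face maps between these spaces. Let $\delta$ be the alternating sum of pullbacks by the face maps, so that $\delta^2=0$.

**Lemma 1.** *The edge and triangle spaces are isomorphic to complex affine spaces. The tetrahedron spaces are connected complex manifolds. On a matched join, $e^u+e^v=1$. On any other join, $h_{01}+h_{10}=h_{00}+h_{11}$.*

*Proof.* **Edges.** Elements of $Us_iU$ are uniquely of the form $x_i(c)s_im$ with $m\in U$. Elements of $U^-s_iU^-$ are uniquely of the form $m^-s_iy_i(c)$ with $m^-\in U^-$. The other edge spaces are products of $U^-$, $\mathfrak h$ and $U$.

**Triangles.** Peripheral triangles form $\widetilde B\times\widetilde B$. Any other triangle with a type $0$ edge is freely determined by that edge and one mixed edge. For the remaining triangles we use the $SL_2$ identity
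$$x_i(c)s_i=s_iy_i(-c)=y_i(1/c)\,\alpha_i^\vee(c)\,x_i(-1/c)\qquad(c\ne0). \tag{5}$$

For $(w,b,b')$ of type $i\ge1$, write $g_{wb}=n^-e^hn$ and $ng_{bb'}=x_i(c)s_im$. Then
$$g_{wb'}=n^-e^hx_i(c)s_im. \tag{6}$$
If $c=0$, this is outside the big cell. If $c\neq0$, then (5) gives $[g_{wb'}]=e^h\alpha_i^\vee(c)$. So (3) says that $h'=h+\sigma\alpha_i^\vee$ with $e^\sigma=c$. The free parameters are $(n^-,h,n,\sigma,m)$.

For $(w,w',b)$ of type $j\geq1$, write $g_{w'b}=n^-e^{h'}n$ and $g_{ww'}n^-=m^-s_jy_j(-c')$. Then
$$g_{wb}=m^-s_jy_j(-c')e^{h'}n. \tag{7}$$
In the same way, $h=h'+\sigma'\alpha_j^\vee$ with $e^{\sigma'}=c'$. The free parameters are $(m^-,\sigma',n^-,h',n)$.

**Tetrahedra.** A cone is freely determined by its base and one mixed edge. A join with a type $0$ edge is freely determined by that edge and one face not containing it. For such a join, $h_{01}+h_{10}=h_{00}+h_{11}$ follows from (3).

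Now take a join with white type $j\ge1$ and black type $i\ge1$. Put $h=h_{10}$, and parametrize the two faces containing $w_1\to b_0$ as above. Then $h_{11}=h+\sigma\alpha_i^\vee$ and $h_{00}=h+\sigma'\alpha_j^\vee$. By (5),
$$g_{w_0b_1}\in U^-\,\alpha_j^\vee(c')\,x_j(-1/c')\,e^h\,y_i(1/c)\,\alpha_i^\vee(c)\,U.$$

If $i\ne j$, the subgroups $x_j(\mathbb C)$ and $y_i(\mathbb C)$ commute. So $g_{w_0b_1}$ is in the big cell, with middle factor $\alpha_j^\vee(c')e^h\alpha_i^\vee(c)$. Condition (3) on the other two faces has the unique solution $h_{01}=h+\sigma\alpha_i^\vee+\sigma'\alpha_j^\vee$, and this is a logarithm of the middle factor. Hence the space is affine and $h_{01}+h_{10}=h_{00}+h_{11}$.

If $i=j$, use $[x_i(a)y_i(b)]=\alpha_i^\vee(1+ab)$, where the product is in the big cell exactly when $1+ab\neq0$. The remaining condition is that $h_{01}=h+\sigma''\alpha_i^\vee$ with
$$e^{\sigma''}=e^{\sigma+\sigma'}-e^{-\alpha_i(h)}.$$
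By (4), $u=\sigma''-\sigma-\sigma'$ and $v=-\alpha_i(h)-\sigma-\sigma'$. So the condition is $e^u+e^v=1$, which is a form of the minor identity of [FZ]. The linear map $(h,\sigma,\sigma',\sigma'')\mapsto(u,v)$ is onto. The space is therefore the product of $\widehat C$ with an affine space. ∎

Define a 1-form $\theta$ on each triangle space. On peripheral triangles put $\theta=\{t_{01},t_{12}\}$. On the others put $\theta=\{h,h'\}$, with $h,h'$ as in (3).

**Lemma 2.** *On matched joins of type $i$, $\delta\theta=-d_i\,dR(u,v)$. On other joins and on cones, $\delta\theta=0$.*

*Proof.* The expression $\{\ ,\ \}$ is additive in each argument and alternating. On a join,
$$\delta\theta=\{h_{10},h_{11}\}-\{h_{00},h_{01}\}+\{h_{01},h_{11}\}-\{h_{00},h_{10}\}=\{h_{01}+h_{10},\,h_{00}+h_{11}\}.$$
By Lemma 1 this vanishes if the join is not matched. If it is matched, then by (4) it equals
$$\{u\alpha_i^\vee,\,h_{00}+h_{11}\}=\tfrac{d_i}2(v\,du-u\,dv).$$
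On a cone with mixed logarithms $h_0,h_1,h_2$,
$$\delta\theta=\{h_1-h_0,h_2-h_1\}-\{h_1,h_2\}+\{h_0,h_2\}-\{h_0,h_1\}=0.\qquad∎$$

## 4. An identity of 2-forms

We use the bar notation of [Me]. For smooth maps $a,b,a_1,\dots,a_n$ into $G$, put
$$(a|b)=\tfrac12\langle a^{-1}da\wedge db\,b^{-1}\rangle,\qquad (a_1|\cdots|a_n)=\sum_{k=2}^n(a_1\cdots a_{k-1}|a_k).$$
Expanding the Maurer–Cartan form of a product gives the Polyakov–Wiegmann identities
$$(ab)^*\eta=a^*\eta+b^*\eta+d(a|b),\qquad (a|b)+(ab|c)=(a|bc)+(b|c). \tag{8}$$

We need three rules.

* **(a)** By (8), $(\cdots|a|b|\cdots)=(\cdots|ab|\cdots)+(a|b)$. So if a subword is replaced by another with the same product, the bracket changes by the difference of the brackets of the two subwords.
* **(b)** $(a|b)=0$ if $a$ or $b$ is constant, or if both are holomorphic functions of a single complex variable.
* **(c)** Suppose $a,b$ both take values in $B$, or both in $B^-$, with $T$-components $e^t,e^{t'}$. Then $(a|b)=\frac12\langle dt\wedge dt'\rangle$, because a Borel subalgebra is orthogonal to its nilradical.

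Define a 2-form $\omega$ on each edge space:
$$\omega=\begin{cases}(n^-|e^h|n)&\text{on mixed edges }g=n^-e^hn,\\ (n|s_i|m)&\text{on black edges }g=ns_im,\\ (n^-|s_i|m^-)&\text{on white edges }g=n^-s_im^-,\\ 0&\text{on edges of type }0.\end{cases}$$

This is independent of the factorization. For a black edge, write $n=x_i(c)n'$ with $n'':=s_i^{-1}n's_i\in U$. The rules give
$$(n|s_i|m)=(x_i(c)|n'|s_i|m)=(x_i(c)|s_i|n''|m)=(x_i(c)|s_i|n''m),$$
and the last factorization is unique. For a white edge, move the corresponding factor of $m^-$ to the left of $s_i$.

By (8), $d\omega=g^*\eta$ on every edge space.

**Lemma 3.** *On every triangle space, with vertices numbered $0,1,2$,*
$$\delta\omega+(g_{01}|g_{12})=d\theta .$$

*Proof.* Note that $d\{h,h'\}=\frac12\langle dh\wedge dh'\rangle$ and $\langle dh\wedge dh\rangle=0$. For peripheral triangles the assertion is rule (c).

For the other triangles put $\Omega=\omega_{01}+\omega_{12}+(g_{01}|g_{12})$. By (a), this is the bracket of the concatenated factorizations of $g_{01}$ and $g_{12}$. We must show that $\Omega=\omega_{02}+\frac12\langle dh\wedge dh'\rangle$.

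For $(w,b,b')$ of type $i\ge1$, equations (6) and (5) give
$$\Omega=(n^-|e^h|x_i(c)|s_i|m)=\big(n^-\,|\,e^h\,|\,y_i(1/c)\,|\,\alpha_i^\vee(c)\,|\,x_i(-1/c)\,|\,m\big).$$
The first equality uses independence of the factorization, and the second uses (a) and (b). The last two letters lie in $U$ and have bracket zero. The first four lie in $B^-$ and have bracket $\frac12\langle dh\wedge d(h'-h)\rangle$ by (c). Now (a) gives the claim.

For $(w,w',b)$ of type $j\ge1$, equations (7) and (5) give
$$\Omega=\big(m^-\,|\,y_j(1/c')\,|\,\alpha_j^\vee(c')\,|\,x_j(-1/c')\,|\,e^{h'}\,|\,n\big).$$
The first two letters lie in $U^-$. The last four lie in $B$ and have bracket $\frac12\langle d(h-h')\wedge dh'\rangle$. The claim follows again.

For type $0$, rules (a) and (c) show that $\Omega-\omega_{02}$ is $\frac12\langle dh\wedge dt\rangle$ in the black case and $\frac12\langle dt\wedge dh'\rangle$ in the white case. By (3), both equal $\frac12\langle dh\wedge dh'\rangle$. ∎

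## 5. The integral over a labelled tetrahedron

We make the following choices once and for all.

* For each edge space $E$, choose a smooth map $\gamma:\Delta^1\times E\to G$ giving paths from $1$ to $g$.
* For each triangle space $X$, choose a smooth map $\gamma:\Delta^2\times X\to G$ whose three sides are $\gamma_{01}$, $\gamma_{02}$ and $g_{01}\gamma_{12}$.

These exist because the spaces are contractible and $G$ is connected and simply connected. For black type $0$ edges and for peripheral triangles, make the choices in $\widetilde B$, with $\mathfrak h$-component affine on the simplex. This is possible because $U$ is contractible.

For a labelled tetrahedron, the maps $\gamma_{012}$, $\gamma_{013}$, $\gamma_{023}$ and $g_{01}\gamma_{123}$ form a map $\partial\Delta^3\to G$. Since $\pi_2G=0$, it extends to a map $\gamma:\Delta^3\to G$. Put
$$W=\int_{\Delta^3}\gamma^*\eta\ \in\ \mathbb C/4\pi^2\mathbb Z .$$
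This does not depend on the extension. It is a smooth function of the labels, since extensions can locally be chosen in smooth families.

**Proposition 4.** *There are smooth complex-valued functions $f$ on the triangle spaces, with $f=0$ on peripheral triangles, such that*
$$W-\delta f=\begin{cases}d_iR(u,v)&\text{on matched joins of type }i,\\ 0&\text{on other joins and on cones.}\end{cases}$$

*Proof.* **Step 1: the differential.** We integrate over fibres with the fibre coordinates written first, so that
$$\int_{\Delta^k}d\alpha=\int_{\partial\Delta^k}\alpha+(-1)^kd\int_{\Delta^k}\alpha .$$
Define a 2-form $\beta$ on edge spaces and 1-forms $\nu,\mu$ on triangle spaces by
$$\beta=\int_{\Delta^1}\gamma^*\eta,\qquad\nu=\int_{\Delta^2}\gamma^*\eta,\qquad\mu=\int_{\Delta^1}(g_{01}|\gamma_{12}).$$
We claim that
$$d\beta=g^*\eta,\qquad d(\mu-\nu)=\delta\beta+(g_{01}|g_{12}),\qquad dW=-\delta(\mu-\nu). \tag{9}$$

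The first identity is Stokes' formula. For the second, apply (8) to the side $g_{01}\gamma_{12}$:
$$-d\nu=\int_{\partial\Delta^2}\gamma^*\eta=\delta\beta+\int_{\Delta^1}d(g_{01}|\gamma_{12})=\delta\beta+(g_{01}|g_{12})-d\mu .$$

For the third, note that $\int_{\Delta^2}(g_{01}|\gamma_{123})=0$, because $g_{01}$ is constant along the fibre. Hence
$$dW=\int_{\partial\Delta^3}\gamma^*\eta=\delta\nu+\int_{\partial\Delta^2}(g_{01}|\gamma_{123}).$$
By (8), $(g_{01}|g_{12}\gamma_{23})=(g_{02}|\gamma_{23})-(g_{12}|\gamma_{23})+(g_{01}|g_{12})$. So the last integral is
$$(\mu_{023}-\mu_{123})-\mu_{013}+\mu_{012}=-\delta\mu .$$
This proves (9).

The edge spaces are contractible and $\omega-\beta$ is closed, so $\omega-\beta=d\lambda$ for some 1-forms $\lambda$. By Lemma 3 and (9), the form $\theta-(\mu-\nu)-\delta\lambda$ is closed. The triangle spaces are contractible, so there are functions $f$ with
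$$\theta=(\mu-\nu)+\delta\lambda+df. \tag{10}$$
Applying $\delta$ gives $d(W-\delta f)=-\delta\theta$. By Lemmas 1 and 2, the asserted formula holds up to one additive constant on each tetrahedron space.

**Step 2: peripheral triangles and cones.** On black type $0$ edges we have $\omega=\beta=0$, so we may take $\lambda=-\frac14\langle t,dt\rangle$. On peripheral triangles we then have
$$\nu=0,\qquad\mu=-\tfrac12\langle t_{12},dt_{01}\rangle,\qquad\delta\lambda=\tfrac14\big(\langle t_{01},dt_{12}\rangle+\langle t_{12},dt_{01}\rangle\big).$$
Thus $\theta=\mu+\delta\lambda$, and we may take $f=0$ there.

Adding a constant to $f$ on the space of type $0$ triangles $(w,b,b')$ subtracts that constant from $\delta f$ on cones. We use this freedom to make the constant on cones zero.

**Step 3: joins.** Fix a white type $j$ and a black type $i$. Let $C\in\mathbb C/4\pi^2\mathbb Z$ be the constant on this space of joins. We show that $n^2C=0$ for both $n=3$ and $n=4$. Since $9$ and $16$ are coprime, this gives $C=0$.

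Put $k_0=1$. For $l\ge1$ put
$$k_l=s_l\ \text{ if }n=4,\qquad k_l=x_l(-1)s_l=s_ly_l(1)\ \text{ if }n=3.$$
Then $k_l^n=1$, and $k_l$ is a valid label for both a black and a white edge of type $l$. For $l=0$ we take $t=0$.

For $g\in G$ and $p,q\in\mathbb Z/n$, give $w_p$ the frame $k_j^p$ and $b_q$ the frame $gk_i^q$. Suppose that all the elements $g_{pq}=k_j^{-p}gk_i^q$ lie in the big cell and have logarithms $h_{pq}$ satisfying (3).

The sum of the $n^2$ joins $(w_p,w_{p+1},b_q,b_{q+1})$ is a cycle, so $\sum\delta f=0$. The maps $k_j^p\gamma$ on these joins form a 3-cycle in $G$, so $\sum W=0$. Therefore
$$n^2C=\begin{cases}-d_i\sum R(u,v)&\text{if }i=j\ge1,\\ 0&\text{otherwise.}\end{cases} \tag{11}$$

Such data exist. Take $g$ generic and put $h_{pq}=\sum_k\operatorname{Log}D_k(g_{pq})\,\alpha_k^\vee$. By (5)–(7), $D_k$ changes only along edges of type $k$, so (3) holds. This settles the unmatched case.

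For $i=j\ge1$, write $k_i=\varphi_i(\kappa)$ and take
$$g=\varphi_i\big(a\operatorname{diag}(N,N^{-1})\,a'\big),\qquad N\to+\infty .$$
Choose $a,a'\in SL_2$ so that all the entries $X_p=(\kappa^{-p}a)_{11}$ and $X'_q=(a'\kappa^q)_{11}$ are nonzero. Then $[g_{pq}]=\alpha_i^\vee\big(NX_pX'_q+O(N^{-1})\big)$, and we may choose
$$h_{pq}=\big(\log N+\operatorname{Log}X_p+\operatorname{Log}X'_q+O(N^{-2})\big)\alpha_i^\vee .$$
Every join now has $u=O(N^{-2})$ and $v=-2\log N+O(1)$. By (1), $R(u,v)\to0$. Letting $N\to\infty$ in (11) gives $n^2C=0$. ∎

## 6. Existence of decorations

**Proposition 5.** *Charts exist. For any polyhedral decomposition of $M$, every chart on $Y$ extends to a decoration of $M$. This includes the case $Y=\emptyset$.*

*Proof.* We construct the extension, keeping all data already prescribed on $Y$.

**Black data.** Choose frames at the vertices, in $Q$ for vertices on $Z$. Let $g$ be the resulting element on a long edge. The Bruhat decomposition of $(s_1\cdots s_r)^{-1}g$ gives a factorization
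$$g=s_1\cdots s_r\,g_1\cdots g_l\,g_0,\qquad g_k\in Us_{i_k}U\ \ (k\geq1),\quad g_0\in B.$$
Subdivide the edge accordingly, and choose a logarithm of the $T$-component of $g_0$.

**White data.** At the centre of each polyhedron choose a frame $p$ with $p^{-1}p_b\in U^-TU$ for every black vertex $b$ on that polyhedron. These are finitely many nonempty Zariski open conditions, so they can be met.

Fix a non-peripheral face $F$ and a flat trivialization over $F^**\partial F$. The set
$$\mathcal O=\{pB^-:\ p^{-1}p_b\in U^-TU\text{ for all black vertices }b\text{ of }\partial F\}\subset G/B^-$$
is Zariski open. It contains the flags $z,z'$ of the frames at the two ends of $F^*$.

Call $pB^-$ and $p\,y_i(c)s_iB^-$ *$i$-adjacent*. This means that they are distinct points of the same projective line of type $i$ in $G/B^-$, so the relation is symmetric. A *gallery* is a sequence of successively adjacent flags.

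Fix a reduced word $(i_1,\dots,i_L)$ for the longest element of the Weyl group. It contains every letter $1,\dots,r$. Galleries of this type starting at $z$ are parametrized by $\mathbb C^L$, and the endpoint map is an isomorphism onto an open Schubert cell.

The galleries contained in $\mathcal O$ form a Zariski open subset of $\mathbb C^L$. It is nonempty, because a projective line that meets $\mathcal O$ has all but finitely many of its points in $\mathcal O$. Their endpoints therefore form a dense open subset of $G/B^-$. The same holds for $z'$, so the two sets of endpoints meet. This gives a gallery in $\mathcal O$ from $z$ to $z'$ in which all types occur.

Lift the gallery to frames by successive right multiplications by elements $y_i(c)s_i$. The last frame differs from the prescribed one by an element of $B^-$, so we finish with one edge of type $0$.

**Logarithms.** Write $h=\sum_ka_k\alpha_k^\vee$. The conditions separate over $k$. For fixed $k$ we need $e^{a_k}=D_k(g)$ on each mixed edge, together with a propagation rule. When one end of a mixed edge moves along a black or white edge $e$:

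* $a_k$ is unchanged if the type of $e$ is neither $0$ nor $k$;
* $a_k$ changes by $\pm\varpi_k(t)$, as in (3), if $e$ has type $0$;
* there is no condition if $e$ has type $k$.

By (5)–(7), the numbers $D_k(g)$ already obey the exponential of this rule. So it suffices to check that propagation is consistent.

First consider the mixed edges from the centre of one polyhedron. Delete the type $k$ edges from its subdivided 1-skeleton. This cuts every long edge. Each remaining component is a tree, or a peripheral polygon with trees attached. The signed sum of the $t$'s around a peripheral polygon is zero, since $Q$ is flat. So we can choose $a_k$ at one vertex of each component and propagate.

Next consider $F^**\partial F$. The face $F$ has a long side, so deleting the type $k$ edges cuts $\partial F$ into arcs $J$. It also cuts $F^*$ into arcs $I$, each containing at most one end of $F^*$. Propagation on the grid $I\times J$ is consistent, since each increment depends only on the edge traversed. If $I$ contains an end of $F^*$, start from the values already fixed there. Otherwise start from any logarithm.

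This constructs the decoration. To construct a chart, choose black data and central frames in the same way, and propagate the logarithms along the arcs $J$. ∎

With $L$ the number of positive roots, this construction uses at most $L+r$ edges of nonzero type on each long edge, and $2L$ on each dual edge.

## 7. Proofs of Theorems A and B

The existence statements are Proposition 5.

Let $\mathcal D$ be a decoration. Cone each peripheral face from a new black vertex $o$, ordered before the other black vertices, and choose a frame in $Q$ at $o$. This cuts the face into peripheral triangles, whatever the orientations of its sides.

If $w$ is the centre of the adjacent polyhedron, put $h_{wo}=h_{wb}-t_{ob}$. By (3) and the flatness of $Q$, this is independent of the vertex $b$ of the face. Now $M$ is triangulated by labelled joins and cones, and the vertex orderings agree on common faces.

On a simplex whose first frame is $p_0$, define a section by $p_0\gamma$ in a flat trivialization. By the choices in §5, these sections agree on common faces and lift to $Q$ over $Z$. They form a framed section $s_{\mathcal D}$. Left invariance of $\eta$ gives $\int_Ms_{\mathcal D}^*\eta=\sum\varepsilon W$.

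Apply Proposition 4. The values of $f$ cancel on interior triangles and vanish on $Z$, so
$$\int_Ms_{\mathcal D}^*\eta=S(\mathcal D)+\sum_{\text{triangles of }Y}\varepsilon f. \tag{12}$$
For $Y=\emptyset$ this is Theorem A.

A chart $\mathcal C$ determines a framed section $s_{\mathcal C}$ over $Y$ in the same way. Define
$$\tau_{\mathcal C}=[s_{\mathcal C}]+\sum_{\text{triangles of }Y}\varepsilon f.$$
Then (12) is part 1 of Theorem B. For $M=[0,1]\times Y$, the two ends enter (12) with opposite signs, and (2) gives part 2.

For part 3, take a one-parameter family with parameter $x$, and write a dot for $\partial/\partial x$. Let $A$ be the connection form of $s_{\mathcal C}$. Parallel transport for the Chern–Simons connection is given by integrating the Chern–Simons form of $A$ over $[0,1]\times Y$ [F]. Equivalently,
$$\nabla[s_{\mathcal C}]=\Big(\tfrac12\int_Y\langle A\wedge\dot A\rangle\Big)dx .$$

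On a triangle, $A=\gamma^{-1}d\gamma$. Put $\xi=\gamma^{-1}\dot\gamma$, so that $\dot A=d\xi+[A,\xi]$. Flatness and Stokes' formula give
$$\tfrac12\int_{\Delta^2}\langle A\wedge\dot A\rangle=\tfrac14\int_{\Delta^2}\langle[A,A],\xi\rangle-\tfrac12\int_{\partial\Delta^2}\langle A,\xi\rangle .$$
After multiplication by $dx$, the first term on the right is $-\nu$.

On the side $g_{01}\gamma_{12}$ we have
$$\xi=\gamma_{12}^{-1}\dot\gamma_{12}+\operatorname{Ad}_{\gamma_{12}^{-1}}(g_{01}^{-1}\dot g_{01}).$$
The second summand contributes $\mu$. The remaining boundary terms depend only on the labels of single edges, so they cancel in the sum over the closed surface $Y$. Hence $\nabla[s_{\mathcal C}]=\sum\varepsilon(\mu-\nu)$.

Since $\sum\varepsilon\,\delta\lambda=0$, equation (10) gives $\nabla\tau_{\mathcal C}=\sum\varepsilon\theta$. ∎

### An example

The proof of (12) applies to any triangulation by labelled joins and cones. Take $n\in\{3,4\}$ and the matched configuration in Step 3 of Proposition 4. Now let $g=\varphi_i(g_0)$, where $g_0$ commutes with $\kappa$ and acts by $N$ on the $e^{2\pi\mathrm i/n}$-eigenline of $\kappa$.

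The $n^2$ joins triangulate $S^3$. The quotient by $(p,q)\mapsto(p+1,q+1)$ is a lens space, made of $n$ joins, and it carries a flat bundle with holonomy $k_i$.

Write $h_{pq}=a_{q-p}\alpha_i^\vee$, with indices modulo $n$. As $N\to\infty$ we may take
$$a_l=\log N+\mathrm{const}+2\pi\mathrm i\,l/n+O(N^{-2}),\qquad0\le l<n.$$
Then $u_l=a_{l+1}+a_{l-1}-2a_l$ and $v_l=-2a_l$. Up to $O(N^{-2})$ we have $u_0=2\pi\mathrm i$, $u_{n-1}=-2\pi\mathrm i$, and $u_l=0$ otherwise. By (1) and (12),
$$\mathrm{cs}=\lim_{N\to\infty}d_i\,\pi\mathrm i\,(v_0-v_{n-1})\equiv\frac{4\pi^2d_i}n\pmod{4\pi^2\mathbb Z}.$$
This is the classical value. For $E_8$ at the basic level it has order $n$, while every associated flat $SL_m$-bundle has invariant zero, because $n$ divides $60$.

## 8. Reductive groups

Let $H$ be a connected complex reductive group. Fix a level in $H^4(BH;\mathbb Z)$, with Chern–Weil form $\langle F\wedge F\rangle/8\pi^2$, where $F$ now denotes curvature.

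We use the standard Chern–Simons invariant [CS, F, HS]. It assigns an element of $\mathbb C/4\pi^2\mathbb Z$ to any connection on a compact oriented 3-manifold equipped with a section over the boundary. It has the following properties.

* It is additive under gluing and changes sign with the orientation.
* It is natural for homomorphisms of groups that preserve the level and the form.
* If the section extends over the manifold, it equals $\frac12\int\langle A,dA+\frac13[A,A]\rangle$.
* On the boundary of a 4-manifold with connection, it equals $\frac12\int\langle F\wedge F\rangle$.

The universal cover of $H$ is $G\times\mathfrak z$, where $G$ is simply connected semisimple and $\mathfrak z$ is a vector group. The level restricts to a level of $G$, and $\mathfrak z$ is orthogonal to $\mathfrak g$.

A framing of a flat $H$-bundle is defined as before, using the contractible group $\widetilde B\times\mathfrak z$. Any section of the framing serves as the boundary section, and the invariant does not depend on which one is used.

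**Theorem C.** *Let $P$ be a flat $H$-bundle on a compact oriented 3-manifold $M$, framed over $\partial M$.*

1. *There are disjoint solid tori $V_1,\dots,V_k$ in the interior of $M$ such that, over $M'=M\setminus\bigcup\operatorname{int}V_a$, the bundle lifts to a flat $(G\times\mathfrak z)$-bundle framed over $\partial M'$. The framing is the given one on $\partial M$. On each $\partial V_a$ it lies over a flat Borel reduction of $P|_{V_a}$.*
2. *For any such choice, identify each $V_a$ with $D^2\times S^1$ preserving orientation. Let $m_a,\ell_a\in\mathfrak h\oplus\mathfrak z$ be the logarithms of the holonomies along $\partial D^2$ and $S^1$ given by the framing. Let $P'$ be the $G$-component of the lift. Then for every decoration $\mathcal D$ of $(M',P')$,*
$$\mathrm{cs}(M,P)=S(\mathcal D)-\tfrac12\sum_a\langle m_a,\ell_a\rangle\qquad\text{in }\mathbb C/4\pi^2\mathbb Z .$$

*Proof.* Put $\Pi=\pi_1H$. The framing lifts $P|_{\partial M}$ to $G\times\mathfrak z$. The obstruction to extending this lift lies in
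$$H^2(M,\partial M;\Pi)\cong H_1(M;\Pi)=H_1(M)\otimes\Pi .$$
So it is dual to a link whose components are labelled by elements of $\Pi$. Let the $V_a$ be tubular neighbourhoods of the components. The obstruction vanishes on $(M',\partial M)$, so the lift extends over $M'$. It is flat because $\Pi$ is discrete.

The holonomy on $V_a$ is cyclic, and every element of $H$ lies in a Borel subgroup. Hence $P|_{V_a}$ has a flat Borel reduction. Its preimage over $\partial V_a$ is a flat $(B\times\mathfrak z)$-reduction of the lift. Choosing a logarithm of its holonomy gives a framing. This proves part 1.

The Chern–Simons form of a flat $\mathfrak z$-connection is zero. By naturality and Theorem A, the contribution of $M'$ is therefore $S(\mathcal D)$. It remains to show that $\mathrm{cs}(V)=-\frac12\langle m,\ell\rangle$ for each solid torus $V$.

On a Borel subgroup of $H$, both the level and the form are pulled back from the quotient torus. By naturality we may replace the bundle on $V$ by the associated flat torus bundle.

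Let $\vartheta,\psi\in\mathbb R/\mathbb Z$ be coordinates on $\partial D^2$ and $S^1$. Choose the section of the framing so that its connection form is $m\,d\vartheta+\ell\,d\psi$. The opposite sign convention for holonomy negates both $m$ and $\ell$, which does not affect the result.

Let $\chi$ be a radial function on $D^2$ that equals $0$ near the centre and $1$ near the boundary. Let $V'=D^2\times S^1$ carry the trivial bundle with connection $A'=\chi m\,d\vartheta+\ell\,d\psi$. Then
$$\mathrm{cs}(V')=\tfrac12\int_{V'}\langle A'\wedge dA'\rangle=\tfrac12\langle m,\ell\rangle .$$

On $V\cup-V'=S^2\times S^1$, the glued bundle is a product of two torus bundles. The first is pulled back from $S^2$, and its curvature has integral $-m$. The second is trivial, with connection $\ell\,d\psi$. Extend the second over the disc bounded by $S^1$ as $\chi\ell\,d\psi$, whose curvature has integral $\ell$. This gives
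$$\mathrm{cs}(V)-\mathrm{cs}(V')=\tfrac12\int_{S^2\times D^2}\langle F\wedge F\rangle=-\langle m,\ell\rangle .$$
Hence $\mathrm{cs}(V)=-\frac12\langle m,\ell\rangle$, and additivity proves part 2. ∎

## References

[CS] J. Cheeger, J. Simons, *Differential characters and geometric invariants*, Lecture Notes in Math. 1167 (1985).

[F] D. Freed, *Classical Chern–Simons theory*, Part 1, Adv. Math. 113 (1995); Part 2, Houston J. Math. 28 (2002).

[FG] V. Fock, A. Goncharov, *The quantum dilogarithm and representations of quantum cluster varieties*, Invent. Math. 175 (2009).

[FN] D. Freed, A. Neitzke, *3d spectral networks and classical Chern–Simons theory*, Surveys in Differential Geometry 26, 51–155; arXiv:2208.07420.

[FZ] S. Fomin, A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999).

[GK] A. Goncharov, O. Kislinskyi, *Cluster construction of the second motivic Chern class*, arXiv:2105.06426.

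[GS] A. Goncharov, L. Shen, *Quantum geometry of moduli spaces of local systems and representation theory*, arXiv:1904.10491.

[GTZ] S. Garoufalidis, D. Thurston, C. Zickert, *The complex volume of SL(n,ℂ)-representations of 3-manifolds*, Duke Math. J. 164 (2015); arXiv:1111.2828.

[GZ] S. Goette, C. Zickert, *The extended Bloch group and the Cheeger–Chern–Simons class*, Geom. Topol. 11 (2007).

[HS] M. Hopkins, I. Singer, *Quadratic functions in geometry, topology, and M-theory*, J. Differential Geom. 70 (2005).

[KK] P. Kirk, E. Klassen, *Chern–Simons invariants of 3-manifolds decomposed along tori and the circle bundle over the representation space of T²*, Comm. Math. Phys. 153 (1993).

[LS] Y. Laszlo, C. Sorger, *The line bundles on the moduli of parabolic G-bundles over curves and their sections*, Ann. Sci. École Norm. Sup. 30 (1997).

[Ma] J. Marché, *Geometric interpretation of simplicial formulas for the Chern–Simons invariant*, arXiv:1011.3139.

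[Me] A. Mellit, *Cell decompositions of character varieties*, preprint (2019).

[MS] C. McPhail-Snyder, *Surgery calculus for classical SL₂(ℂ) Chern–Simons theory*, arXiv:2210.09469.

[N] W. Neumann, *Extended Bloch group and the Cheeger–Chern–Simons class*, Geom. Topol. 8 (2004), 413–474.

[SW] L. Shen, D. Weng, *Cluster structures on double Bott–Samelson cells*, Forum Math. Sigma 9 (2021).

[Y] S. Yoon, *The volume and Chern–Simons invariant of a Dehn-filled manifold*, arXiv:1801.08288.

[Z] C. Zickert, *The volume and Chern–Simons invariant of a representation*, Duke Math. J. 150 (2009); arXiv:0710.2049.
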